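\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\def\QQ{\mathbb{Q}}\def\CC{\mathbb{C}}\def\ZZ{\mathbb{Z}}\def\FF{\mathbb{F}}
\def\OO{\mathcal{O}}
\DeclareMathOperator{\Fix}{Fix}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\PSL}{PSL}\DeclareMathOperator{\SL}{SL}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Completely decomposable Jacobians in 103 further genera]{A nearly split Jacobian of dimension 5473, and completely decomposable Jacobians in 103 further genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Jacobian of a certain modular curve of genus $5473$ has, up to isogeny, exactly one simple factor which is not an elliptic curve, and we locate that factor in the group algebra decomposition. Quotients which avoid it, together with quotients of related modular curves, Shimura curves and abelian covers, give completely decomposable Jacobians in $103$ genera missing from the published lists.
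\end{abstract}

\maketitle

\section{Introduction}

Call a complex abelian variety \emph{completely decomposable} when all of its simple isogeny factors are elliptic curves. Ekedahl and Serre \cite{ES} asked whether Jacobians with this property exist in every dimension, and whether their dimensions are bounded. Both questions are open.

Their examples reach genus $1297$. More genera came from the curves $X_0(N)$ \cite{Yam,EHR}. Paulhus and Rojas \cite{PR} then added many others, all at most $433$, by passing to quotients of curves with large automorphism groups. Later, genus $101$ was found in \cite{RR} and thirteen more genera in \cite{PS}. Most recently, Auffarth \cite{Auf} obtained $889$ and $1777$ by proving that $J_0(4800)$ is completely decomposable over $\CC$. The list in \cite{PS} and these two values make up $118$ positive genera. None of the following $103$ is among them.

\medskip
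\noindent{\bf Theorem.} \emph{There is a curve of genus $g$ with completely decomposable Jacobian for every $g$ in the list}
\begin{quote}
56, 59, 83, 87, 88, 94, 99, 100, 104, 111, 112, 115, 117, 127, 133, 139, 140, 141, 143, 144, 147, 149, 151, 152, 153, 155, 160, 162, 165, 166, 167, 177, 181, 189, 190, 197, 207, 209, 221, 223, 225, 229, 233, 235, 241, 259, 265, 277, 281, 284, 285, 289, 291, 293, 296, 297, 304, 305, 307, 310, 313, 317, 321, 322, 323, 329, 331, 333, 335, 337, 343, 385, 421, 425, 430, 439, 445, 449, 454, 457, 469, 481, 529, 577, 591, 593, 625, 631, 641, 645, 657, 661, 665, 673, 677, 681, 685, 865, 877, 913, 937, 1345, 1369.
\end{quote}
\medskip

Let $Y_N$ be the compact modular curve of the group of matrices in $\SL_2(\ZZ)$ which are scalar modulo $N$. Our main source of examples is $Y_{120}$, of genus $5473$, a triple cover of Auffarth's curve. We prove that
\[JY_{120}\sim B_0^{36}\times(\text{a product of $5401$ elliptic curves}),\]
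where $B_0$ is a simple abelian surface with quaternionic multiplication.

Removing a bad factor by passing to an intermediate cover is the method of \cite{PR}, which rests on \cite{CR}. Applying it to modular curves was suggested in \cite{PS}. Atkin--Lehner quotients appear already in \cite{ES}, and we follow \cite{Auf} in using inner twists to split factors over $\CC$. The only machine computation on which we depend is Auffarth's for $J_0(4800)$; everything else can be checked by hand.

Section \ref{S:tech} proves the decompositions. Section \ref{S:res} gives the examples, and the theorem is the union of Theorems \ref{T:mod}--\ref{T:ab}. Section \ref{S:comp} describes where the method stops.

\section{Techniques}\label{S:tech}

\subsection{Group actions and intermediate covers}

Let a finite group $G$ act on a curve $X$ with quotient $\mathbb P^1$ and generating vector $(g_1,\dots,g_k)$. The multiplicity in $H^1(X,\CC)$ of a nontrivial irreducible representation $V$ is
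\begin{equation}\label{eq:h}
h(V)=(k-2)\dim V-\sum_i\dim V^{\gen{g_i}}.
\end{equation}
We extend $h$ additively. If $V$ is realizable over its character field $K$, the corresponding isotypical component of $JX$ is isogenous to $B_V^{\dim V}$, where $K$ acts on $B_V$ and $\dim_KH^1(B_V,\QQ)=h(V)$ \cite{LR}. For $H\le G$, its contribution to $J(X/H)$ is $B_V^{\dim V^H}$ \cite[Proposition 5.2]{CR}.

An element $x\ne1$ of $G$, with conjugacy class $x^G$, has
\begin{equation}\label{eq:fix}
\Fix(x)=|C_G(x)|\sum_i\frac{|x^G\cap\gen{g_i}|}{|\gen{g_i}|}
\end{equation}
fixed points. With $\Phi(H)=\sum_{1\neq x\in H}\Fix(x)$, the Riemann--Hurwitz formula reads
\begin{equation}\label{eq:RH}
g(X/H)=1+\frac{2g(X)-2-\Phi(H)}{2|H|}.
\end{equation}

\subsection{Newforms and their twists}

All newforms here have weight $2$ and trivial character. We write $\pi_p$ for the representation of $\PGL_2(\QQ_p)$ attached to a newform $f=\sum a_nq^n$, and $\chi_d$ for the character of $\QQ(\sqrt d)$. Over $\CC$, the abelian variety of $f$ is isogenous to a power of a simple variety $B_f$, which is unchanged by twisting $f$. We call $f$ \emph{elliptic} if $\dim B_f=1$. We use the following facts \cite{Shi,Rib,Quer}.
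\begin{enumerate}
\item[(F1)] If $f$ has rational coefficients, it is elliptic. If $f=f\otimes\chi_d$ with $\chi_d\ne1$, then $d<0$, $f$ has CM, and $f$ is elliptic.
\item[(F2)] Suppose $f$ has no CM and each Galois conjugate of $f$ is a quadratic twist of $f$. Its coefficient field then has the form $\QQ(\sqrt{d_1},\dots,\sqrt{d_k})$, of degree $2^k$. Suppose that changing only the sign of $\sqrt{d_i}$ takes $f$ to $f\otimes\chi_{t_i}$. Then $f$ is elliptic if $\prod_i(d_i,t_i)$ is trivial in $\mathrm{Br}(\QQ)$. Otherwise $B_f$ is a surface with multiplication by that quaternion algebra.
\item[(F3)] If some $\pi_p$ is a twist of the Steinberg representation, then $f$ has no CM. Moreover $B_f$ is not a quaternionic surface, because such surfaces have potentially good reduction.
\end{enumerate}
The simple factors of $JY_N$ are the $B_f$ for which every $\pi_p$ has vectors fixed by the kernel of $\PGL_2(\ZZ_p)\to\PGL_2(\ZZ_p/N)$. The analogous statement holds for Shimura curves, through the Jacquet--Langlands correspondence \cite{JL}. We now list the local representations that will occur.

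\subsubsection*{The prime $2$} Let $\OO$ be the order of Hurwitz quaternions and $P$ the maximal ideal of $\OO_2$. The group $L=(\OO_2\otimes\QQ)^\times/\QQ_2^\times(1+P^4)$ has order $192$. Let $\rho,\sigma,\mu\in L$ be the images of $(-1+i+j+k)/2$, $j-k$ and $i+j+k$. Let $M$ be the image of the elements of norm one in $1+P$. Then
\[L=M\rtimes(\gen{\rho,\sigma}\times\gen\mu)\cong\FF_4^2\rtimes(S_3\times C_2),\]
where $\rho$ acts as a scalar of order $3$, $\sigma$ as Frobenius, and $\mu(x,y)=(x,x+y)$. The line of slope $0$ is $\{1,i,j,k\}$, and the vertical line is the image of $1+P^3$. An element of norm one and trace $2a$ maps
\begin{itemize}
\item to $1$ if $a\equiv\pm1\pmod 8$;
\item to a nonzero vertical vector if $a\equiv\pm3\pmod8$;
\item to a nonzero vector of slope in $\FF_2$ if $a\equiv0\pmod4$;
\item to a nonzero vector of slope in $\FF_4\setminus\FF_2$ if $a\equiv2\pmod4$.
\end{itemize}
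By Clifford theory $L$ has four, two and four irreducible representations of degrees $1$, $2$ and $3$. We write $R_1,R_2,R_3$ for any one of each degree. It also has two of degree $6$, denoted $R_6^+$, lying over the characters of $M$ which kill a line of slope in $\FF_2$, and two more, denoted $R_6^-$, for the slopes in $\FF_4\setminus\FF_2$. The stabilizers of these characters in $S_3\times C_2$ are conjugate to $\gen\sigma$ and $\gen{\sigma\mu}$ respectively. Hence $R_6^+\otimes\chi_{-1}\cong R_6^+$ and $R_6^-\otimes\chi_3\cong R_6^-$.

Suppose $\pi_2$ has vectors of level $8$, so that its conductor divides $64$. If it is a principal series, it has an unramified quadratic twist; we call this case $R_0$. Otherwise it corresponds to a quaternionic representation trivial on $1+P^5$. The group $(1+P^4)/(1+P^5)$ has order $4$, and the kernel on it of $\chi_2$ composed with the norm is generated by the scalar $5$. So after a quadratic twist $\pi_2$ corresponds to a representation of $L$. All quadratic twists of $R_6^\pm$ have conductor at least $32$, so only $R_0,\dots,R_3$ occur at level $4$.

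\subsubsection*{The primes $3,5,7$} The vectors of level $p$ in $\pi_p$ form a multiplicity-free representation of $\PGL_2(\FF_p)$. If $\pi_3$ has such vectors, then either it has a quadratic twist of conductor dividing $3$, or it is supercuspidal and contains the two-dimensional representation $U$ of $\PGL_2(\FF_3)=S_4$. The character of $U$ is $2$ on the normal four-group, $-1$ on elements of order $3$, and $0$ on odd elements.

For $\ell=5,7$, we list the irreducible representations of $\PGL_2(\FF_\ell)$ up to the sign twist, apart from the trivial one $V_1$. The entries are character values on elements of $\PSL_2(\FF_\ell)$ of the given order.
\[\begin{array}{c|rrr|rrrr}
&\multicolumn{3}{c|}{\ell=5}&\multicolumn{4}{c}{\ell=7}\\
\text{order}&V_4&V_5&V_6&V_7&V_8&V_6'&V_6''\\\hline
1&4&5&6&7&8&6&6\\
2&0&1&-2&-1&0&-2&2\\
3&1&-1&0&1&-1&0&0\\
4&&&&-1&0&2&0\\
\ell&-1&0&1&0&1&-1&-1
\end{array}\]
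The representations $V_6$ and $V_6'$ are isomorphic to their sign twists. All the characters are rational except that of $V_6''$, which generates $\QQ(\sqrt2)$ and is conjugate to its sign twist. A representation $\pi_\ell$ containing $V_\ell$ is either unramified or a twist of Steinberg.

\begin{prop}\label{P:forms}
Every newform contributing to $JY_{120}$ is elliptic, except for those in a single twist class. This class has local types $(R_6^-,U,V_6)$, and its simple factor $B_0$ is a quaternionic surface. Every newform contributing to $JY_{84}$ whose $\pi_3$ is not a twist of Steinberg is elliptic.
\end{prop}

\begin{proof}
First suppose that $\pi_3$ contains $U$. Let $\Pi(R,V)$ be the set of such forms, unramified outside $6\ell$, with $\pi_2$ of type $R$ and $\pi_\ell$ containing $V$. Twisting, we need only consider these sets.

\emph{Step 1: counting.} The Hurwitz order has class number one. So for $R\ne R_0$, Jacquet--Langlands identifies the span of $\Pi(R,V)$, as a Hecke module, with
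\[(R\otimes U\otimes V)^\Omega,\qquad\Omega=\OO[\tfrac12]^\times/\ZZ[\tfrac12]^\times\cong S_4.\]
On this space, for $n$ prime to $6\ell$,
\begin{equation}\label{eq:tr}
\tr T_n=\frac1{48}\sum_{x\in\OO,\ N(x)\in\{n,2n\}}R(x)U(x)V(x),
\end{equation}
where we use the same letters for characters. Terms with $N(x)\equiv2\pmod3$ vanish. Taking $n=1$, and writing $\omega$ for a unit of order $3$, we get
\[|\Pi(R,V)|=\tfrac1{12}\bigl(R(1)V(1)+3R(i)V(i)-4R(\omega)V(\omega)\bigr).\]
Applying \eqref{eq:h} to $U\otimes V$ over the $j$-line gives $|\Pi(R_0,V)|=\frac16V(1)-\frac12V(i)+\frac13V(\omega)$. The cardinalities are therefore as follows.
\[\begin{array}{c|c|ccc|cccc}
&V_1&V_4&V_5&V_6&V_7&V_8&V_6'&V_6''\\\hline
R_0&0&1&0&2&2&1&2&0\\
R_1&0&0&1&0&0&1&0&1\\
R_2&1&1&1&0&1&1&0&2\\
R_3&0&1&1&2&2&2&2&1\\
R_6^+&1&2&3&2\\
R_6^-&0&2&2&4
\end{array}\]
These sets are Galois stable, except that an automorphism moving $\sqrt2$ takes $\Pi(R,V_6'')$ to its twist by $\chi_{-7}$. The following twists preserve $\Pi(R,V)$:
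\begin{gather*}
\chi_{-3}\text{ if }R=R_0,R_2;\qquad\chi_{-1}\text{ if }R=R_6^+;\qquad\chi_3\text{ if }R=R_6^-;\\
\chi_{-15}\text{ if }V=V_6;\qquad\chi_{-7}\text{ if }V=V_6'.
\end{gather*}
The last two use that $-15$ and $-7$ are squares in $\QQ_2$.

\emph{Step 2: the cases settled by twisting.} A set with one element consists of a rational form, unless $V=V_6''$. In that case the form has CM or has the trivial Brauer class $(2,-7)$.

Each of $\Pi(R_0,V_6)$, $\Pi(R_0,V_6')$ and $\Pi(R_6^+,V_6)$ has two elements and is preserved by a group of four twists. So these forms have CM.

Remove from $\Pi(R_6^+,V_5)$ the rational form in $\Pi(R_6^+,V_1)$. What remains is a pair of forms which are Steinberg at $\ell$, preserved by a nontrivial twist. The same is true of $\Pi(R_6^-,V_5)$ and $\Pi(R_0,V_7)$. By (F3) the twist exchanges the two forms, and they are elliptic by (F2) and (F3).

\emph{Step 3: traces.} Eight sets remain, and for them we evaluate \eqref{eq:tr}. We group the quaternions $x$ by $|\tr x|$, so that their numbers are numbers of representations by three squares. The row $\sum U$ is the sum of $U(x)$ over the group. For $N(x)=49$, the characters $R_3$ and $R_6^\pm$ vanish when $\tr x$ is odd, and the other values are these.
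\[\begin{array}{c|rrrrrrrr}
|\tr x|&0&2&4&6&8&10&12&14\\\hline
\text{number}&54&16&144&48&96&48&48&2\\
\sum U&108&-16&0&96&-96&-48&96&4\\
R_3&-1&3&-1&3&-1&3&-1&3\\
R_6^\pm&\pm2&6&\mp2&-2&\pm2&-2&\mp2&6\\
\text{order mod }5&2&3&5&5&3&2&3&1
\end{array}\]
For $N(x)=25$ they are
{\small\[\begin{array}{c|rrrrrrrrrrr}
|\tr x|&0&1&2&3&4&5&6&7&8&9&10\\\hline
\text{number}&30&144&48&96&96&112&12&96&60&48&2\\
\sum U&60&0&-48&192&-96&-112&24&-96&-24&96&4\\
R_2&2&-1&2&-1&2&-1&2&-1&2&-1&2\\
R_3&-1&0&3&0&-1&0&3&0&-1&0&3\\
\text{order mod }7&2&4&3&7&7&3&4&2&4&3&1
\end{array}\]}
For $N(x)=10$ and $|\tr x|=0,2,4,6$, the numbers are $24,60,48,12$ and $\sum U=48,-24,-48,24$. Up to a global sign for each character, $R_3$ and $V_7$ take the values $1,-1,1,-1$, and $V_8$ takes the values $2,0,-1,0$.

Recall that $a_{p^2}=a_p^2-p$. On $\Pi(R_3,V_7)$ we find $(\tr T_5,\tr T_{25})=(0,-2)$, so the values of $a_5$ are $2$ and $-2$. On $\Pi(R_3,V_8)$ we find $(\pm3,7)$, so they are $\pm4$ and $\mp1$. Thus Galois fixes each of these four forms, and they are rational.

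Each of the next five sets either consists of CM forms or equals $\{f,f\otimes\chi\}$, with $\chi(p)=-1$ for the indicated $\chi$ and $p$. In the second case the trace gives $a_p^2$.
\[\begin{array}{c|cccc|l}
(R,V)&\chi&p&\tr T_{p^2}&a_p^2&\text{Brauer class}\\\hline
(R_3,V_6)&\chi_{-15}&7&18&16&\text{$f$ is rational}\\
(R_6^+,V_4)&\chi_{-1}&7&-4&5&(5,-1)\\
(R_6^-,V_4)&\chi_3&7&12&13&(13,3)\\
(R_3,V_6')&\chi_{-7}&5&6&8&(2,-7)\\
(R_2,V_6'')&\chi_{-3}&5&18&14&(2,-7)(7,-3)
\end{array}\]
In the first four rows an automorphism moves $f$ exactly when it changes the sign of $a_p$, so the coefficient field is $\QQ(a_p)$. In the last row it is $\QQ(\sqrt2,\sqrt{14})$. There the conjugation giving $f\otimes\chi_{-3}$ fixes $\sqrt2$, and the one giving $f\otimes\chi_{-7}$ changes the signs of both $\sqrt2$ and $\sqrt{14}$. This explains the last column. All these classes are trivial, because
\[5=2^2+1,\qquad13=4^2-3,\qquad8=1+7,\qquad7=2^2+3.\]

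Now consider $\Pi(R_6^-,V_6)$. Its forms are supercuspidal at $2$, which splits in $\QQ(\sqrt{-15})$, and at $3$, which splits in $\QQ(\sqrt{-5})$. So $\gen{\chi_3,\chi_{-5}}$ acts simply transitively on the four forms. They have no CM by any other field either: the types at $2$ and $5$ would force that field to be $\QQ(\sqrt{-5})$. We find $\tr T_{49}=4$, so $a_7^2=8$. Since $\chi_3(7)=-1$ and $\chi_{-5}(7)=1$, the class in (F2) is $(2,3)$, $(2,-15)$, or $(2,3)(d,-5)$ for some $d$. As $-5$ is a square in $\QQ_3$, each of these is ramified at $3$. This is the exceptional class.

\emph{Step 4: the other types at $3$.} For $Y_{120}$, a form whose $\pi_3$ does not contain $U$ has a quadratic twist of level dividing $4800$. It is elliptic because $J_0(4800)$ is completely decomposable \cite[Corollary 1.2]{Auf}.

For $Y_{84}$ we may assume that $\pi_3$ is unramified. Type $R_0$ gives only the elliptic curve $X_0(49)$. For $R_1,R_2,R_3$, which are irreducible on $\Omega$, the relevant space is $(R\otimes V)^\Omega$. Here $\Omega$ embeds in $\PSL_2(\FF_7)$, and each $V\neq V_6'$ is multiplicity-free on $\Omega$. This gives sets with at most one element, handled as in Step 2. The restriction of $V_6'$ is twice a representation of degree $3$. It gives a pair preserved by $\chi_{-7}$, on which the table for norm $25$ yields $\tr T_{25}=(60+96+72-120+36)/24=6$. So these forms have CM, or else $a_5^2=8$ and the class is the trivial one $(2,-7)$.
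\end{proof}

\subsection{Locating the exceptional factor}\label{S:locate}

The cover $Y_{120}\to X(1)$ has signature $[0;2,3,120]$ and group $G_0\times A_4\times A_5$. Here $G_0$, of order $96$, is the image of $\SL_2(\ZZ)$ in $\PGL_2(\ZZ/8)$. Hence $g(Y_{120})=5473$. In $\PGL_2(\ZZ/8)$ put
\[t=\sm1021,\qquad r=\sm0{-1}1{-1},\qquad s=\sm123{-1},\qquad e=\sm1{-2}2{-1}.\]
Multiplying matrices identifies $\gen{t,r,s,e}$ with a group of affine maps of $\ZZ[\omega]/4$, where now $\omega=e^{2\pi i/3}$:
\[t(z)=z+1,\qquad r(z)=\omega z,\qquad s(z)=\bar z,\qquad e(z)=-z.\]
We have $G_0=\gen{t,r,s}$, and $eG_0$ is the coset of determinant $3$. Let $u(z)=z+2$ and $v(z)=z+2\omega$. In $A_4$, let $a,b$ be distinct involutions and let $c$ have order $3$. In $S_5=\PGL_2(\FF_5)$ put
\begin{gather*}
\alpha=(12)(34),\quad\beta=(13)(24),\quad\gamma=(123),\quad\delta=(12)(45),\\
\varphi=(13542),\quad\tau=(12),\quad\tau'=(45).
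\end{gather*}
We write elements of direct products by juxtaposition.

\begin{prop}\label{P:kill}
The Jacobian of $Y_{120}$ is isogenous to $B_0^{36}$ times $5401$ elliptic curves. The Jacobian of $Y_{120}/H$ is completely decomposable if $c\in H$. It is also completely decomposable if the projection of $H\cap(G_0\times\gen{a,b}\times A_5)$ to $G_0\times A_5$ contains one of
\[\gen{\alpha,\beta},\quad\gen{\gamma,\delta},\quad\gen{\alpha,\varphi},\quad\gen{u,v},\quad\gen t,\quad\gen{ts},\quad\gen{u,\alpha,s\beta}.\]
\end{prop}

\begin{proof}
By Proposition \ref{P:forms}, an irreducible representation occurring in the $B_0$-part of $H^1$ has the form $W\otimes\lambda\otimes W'$. Here $\lambda$ is a cubic character of $A_4$, $W'$ is a three-dimensional representation of $A_5$, and $W$ occurs in a representation $\pi_2$ all of whose quadratic twists have conductor at least $32$.

A vector of $W$ fixed by $\gen{u,v}$ or by $\gen t$ would give, in some quadratic twist of $\pi_2$, a vector fixed by a conjugate of $\Gamma_0(16)$. So there is no such vector. A character of the translation group occurring in $W$ therefore has order $4$ and is nontrivial on each of $1,\omega,\omega^2$. Up to conjugacy its values there are $(-1,i,i)$ or $(-1,-i,-i)$. Thus $W$ has degree $3$, and for some sign $\epsilon$,
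\[W(u)=-1,\qquad W(t)=-1\pm2i,\qquad W(s)=\epsilon,\qquad W(ts)=-\epsilon.\]
If $\epsilon=-1$, then \eqref{eq:h} gives $h=9-5-3-0=1$. The corresponding factor then has CM and cannot contain $B_0$. So $\epsilon=1$ and $h=2$.

The eight representations with $\epsilon=1$ form one Galois orbit, with field $K=\QQ(i,\omega,\sqrt5)$. Their isotypical component is $B^9$, where $H^1(B,\QQ)$ has dimension $2$ over $K$. The $B_0$-part of $B$ is nonzero, stable under $K$, and not of CM type, so it is all of $B$. Hence $B\sim B_0^4$.

Finally, $\lambda(c)\neq1$, and summing characters shows that none of the seven listed groups fixes a vector of $W\otimes W'$.
\end{proof}

\section{Results}\label{S:res}

In each example below we name a subgroup $H$ and give $\Phi(H)$. The genus then follows from \eqref{eq:RH}.

\subsection{Intermediate covers of modular curves}

\begin{thm}\label{T:mod}
There is a completely decomposable Jacobian in each genus of Tables \ref{Tb:1} and \ref{Tb:2}, and in genera $104,127,235,310,469,937$.
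\end{thm}

\begin{proof}
Every subgroup in Table \ref{Tb:1} satisfies Proposition \ref{P:kill}. By \eqref{eq:fix}, on $Y_{120}$ we have
\[\Fix(sa\alpha)=64,\quad\Fix(rc^{\pm1}\gamma)=9,\quad\Fix(t^k)=192,\quad\Fix(\varphi^j)=96,\quad\Fix(t^k\varphi^j)=32\]
for $1\le k\le3$ and $1\le j\le4$. An element of a listed subgroup which is not conjugate to one of these has no fixed points. Note that $u,v,uv$ are conjugate, and that the conjugates of $s$ in $\gen{s,t,v}$ are $s,us,tvs,t^{-1}vs$.

For instance, take $H=\gen{\alpha,a\beta,sa,tb,vb}$, of order $64$. Its elements with fixed points are $u$ and the four elements $s'a\alpha$ with $s'$ conjugate to $s$. So $\Phi=448$, and the genus is $1+(10944-448)/128=83$.

Table \ref{Tb:2} lists quotients of Auffarth's curve $Y_{120}/\gen c$, of genus $1777$. Its group is normal in $\gen{\Gamma_0(3),w_3}$. The quotient group is
\[\{(x,y)\in\gen{G_0,e}\times S_5:\ x\in G_0\iff y\in A_5\},\]
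of order $11520$, and it acts with signature $[0;2,6,40]$. The elliptic generators $\sm0{-1}30$ and $\sm0{-1}33$ map to conjugates of $es\tau$ and $er\gamma\tau'$. Now \eqref{eq:fix} gives
\[\Fix(es\tau)=\Fix(e\tau)=48,\qquad\Fix(r\gamma)=\Fix(er\gamma\tau')=6,\qquad\Fix(u)=96,\]
and the other classes meeting the listed subgroups have no fixed points. The conjugates of $e$ are the four maps $z\mapsto-z+2w$. Those of $es$ are all the involutions of the form $z\mapsto-\omega^k\bar z+w$.

Lastly, let $Y'=Y_{84}/\gen{a,b}$. The Steinberg representation of $\PGL_2(\FF_3)$ has no vector fixed by $\gen{a,b}$, so $JY'$ is completely decomposable by Proposition \ref{P:forms}. The group $S_4\times C_3\times\PSL_2(\FF_7)$ acts on $Y'$ with signature $[0;2,3,84]$, so $g(Y')=937$. Subgroups of $\PSL_2(\FF_7)$ of orders $2,4,7$ have $\Phi=0,0,108$, and give $469,235,127$. An element of order $3$ has $9$ fixed points if all three of its components are nontrivial, and none otherwise. If $xyz$ is such an element, then $\gen{xyz}$ and $\gen{xz,yz}$ both have $\Phi=18$. They give $310$ and $104$.
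\end{proof}

\begin{table}[ht]
\caption{Quotients of $Y_{120}$; here $g=1+(10944-\Phi)/2|H|$.}\label{Tb:1}
\small
$\begin{array}{rlrr|rlrr}
g&\text{generators of }H&|H|&\Phi&g&\text{generators of }H&|H|&\Phi\\\hline
83&\alpha,a\beta,sa,tb,vb&64&448&321&v,s,a\alpha&16&704\\
111&a,sb,\alpha,\gamma&48&384&329&u,s,\alpha,a\beta&16&448\\
112&a,\alpha,rc\gamma&48&288&331&a,sb,\alpha,\beta&16&384\\
115&a,b,\alpha,\gamma&48&0&333&a,s,\alpha,b\beta&16&320\\
133&a,b,\alpha,\varphi&40&384&335&a,sb,\alpha,b\beta&16&256\\
143&u,r,c\gamma&36&720&337&u,a,\alpha,\beta&16&192\\
144&u,r\gamma,c\gamma&36&648&343&a,b,\alpha,\beta&16&0\\
151&\alpha,\gamma,rc&36&144&430&u,rc\gamma&12&648\\
152&\alpha,r\gamma,c\gamma&36&72&449&u,\gamma,\delta&12&192\\
153&r,\alpha,\gamma&36&0&454&\alpha,rc\gamma&12&72\\
155&v,a,\alpha,sb\beta&32&1088&457&\alpha,\gamma&12&0\\
165&\alpha,a\beta,s,vb&32&448&529&\alpha,\varphi&10&384\\
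167&\alpha,a\beta,sa,vb&32&320&625&t,v&8&960\\
177&r,\alpha,\varphi&30&384&641&v,sa\alpha&8&704\\
209&v,r,sa\alpha&24&960&657&u,\alpha,sa\beta&8&448\\
221&a,sb,\gamma,\delta&24&384&665&va,sa\alpha&8&320\\
225&u,\alpha,\gamma&24&192&673&sa,\alpha,\beta&8&192\\
229&a,\alpha,\gamma&24&0&677&s,\alpha,a\beta&8&128\\
241&t,\varphi&20&1344&681&sa,\alpha,a\beta&8&64\\
265&a,\alpha,\varphi&20&384&685&a,\alpha,\beta&8&0\\
304&rc,\gamma,\delta&18&36&913&\gamma,\delta&6&0\\
305&r,\gamma,\delta&18&0&1345&ts&4&192\\
313&t,v,a&16&960&1369&\alpha,\beta&4&0\\
317&v,a,sb\alpha&16&832
\end{array}$
\end{table}

\begin{table}[ht]
\caption{Quotients of $Y_{120}/\gen c$; here $g=1+(3552-\Phi)/2|H|$.}\label{Tb:2}
\small
$\begin{array}{rlrr|rlrr}
g&\text{generators of }H&|H|&\Phi&g&\text{generators of }H&|H|&\Phi\\\hline
87&r,\gamma,es\tau&18&456&289&u,\gamma&6&96\\
94&s,v,e\tau&16&576&291&r\gamma,e\tau'&6&72\\
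99&r,\gamma,\delta&18&24&293&r,e\tau&6&48\\
100&s,v,te\tau&16&384&296&r\gamma,s\delta&6&12\\
140&r\gamma,s\delta,e\tau'&12&216&297&\gamma,\delta&6&0\\
141&\gamma,\delta,e\tau&12&192&421&u,e\tau&4&192\\
147&\alpha,r\gamma&12&48&439&s,te\tau&4&48\\
149&\alpha,\gamma&12&0&445&\alpha,\beta&4&0\\
197&r,\gamma&9&24&591&r\gamma&3&12\\
223&s,\alpha,\beta&8&0&593&r&3&0\\
284&r\gamma,es\tau&6&156&865&u&2&96\\
285&\gamma,e\tau&6&144&877&e\tau&2&48
\end{array}$
\end{table}

Some quotients have further automorphisms of even determinant.

\begin{thm}\label{T:AL}
There are completely decomposable Jacobians in genera $56$, $166$, $207$, $425$ and $661$.
\end{thm}

\begin{proof}
The group $\Delta=\gen{\Gamma_0(2),w_2}$ has signature $[0;2,4,\infty]$. Its elliptic generators $\xi,\eta$ have determinant $2$, and its parabolic generator $\theta$ has determinant $1$. The normalizers of $\Gamma_0(32)$ and $\Gamma_0(8)$ are conjugate to $\Delta$.

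The curve $Y_8/\gen u\cong X_0(32)$ is a $[0;2,4,4]$-cover of degree $32$. It is therefore $\CC/(2+2i)\ZZ[i]$, with $\Delta$ acting through the group $Q$ of maps $z\mapsto i^kz+w$, $w\in\ZZ[i]$. The maps coming from determinant $2$ are those with $w$ prime to $1+i$. So a subgroup of index $4$ in $Q\times S_4\times S_5$ acts on $Y_{120}/\gen u$, which has genus $2689$, with signature $[0;2,4,60]$. In both symmetric groups $\xi$ is a transposition and $\eta$ is a $4$-cycle. We get $\Fix(\xi)=48$, $\Fix(\eta^{\pm1})=8$ and $\Fix(\eta^2)=64$.

The curve $Y_8/\gen{ts}$ has genus $1$, so $ts$ acts on $X_0(32)$ as a translation of order $2$. Hence $\gen{ts,\xi}$ is a four-group containing two conjugates of $\xi$. It has $\Phi=96$ and gives $661$. Next, conjugate $\eta$ so that $\eta^2$ has components $a$ and $\alpha$. The group $\gen{\eta,\alpha,a\beta}$ has order $16$, and its elements with fixed points are $\eta^2$, $\eta^{\pm1}$ and $\eta^{\pm1}\alpha$. So $\Phi=96$, giving $166$. Proposition \ref{P:kill} applies to both curves, through $\gen{ts}$ and $\gen{\alpha,a\beta}$.

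The curve $Y_{120}/\gen{u,c}$, of genus $865$, is an $A_5$-cover of $X_0(96)$. On $X_0(96)$ the involutions $w_{32},w_{96},w_3$ have $8,8,0$ fixed points, none of them cusps \cite{Ogg}. Their lifts are indexed by the odd, even and odd elements of $S_5$ respectively. Above each fixed point, the lift indexed by an involution $y$ fixes $|C_{A_5}(y)|$ points. Hence $\gen{w_{96}\alpha}$ has $\Phi=32$ and $\gen{w_{96}\alpha,w_{32}\tau}$ has $\Phi=32+48$. These give $425$ and $207$.

Finally, $\Delta$ acts on $X_0(8)$ through the dihedral group $\gen{\xi_0,\theta_0}$ of order $8$, and $X_0(8)$ is a quotient of $Y_4$. The corresponding quotient of $Y'$ has genus $457$. It carries an action, of signature $[0;2,4,42]$, by a subgroup of index $2$ in $\gen{\xi_0,\theta_0}\times S_3\times\PSL_2(\FF_7)$. Write $\xi=(\xi_0,y,z)$; it has $16$ fixed points. Choose an involution $z'\neq z$ commuting with $z$. Then $\gen{\xi,(\theta_0,1,z')}$ has order $8$, and only its two conjugates of $\xi$ have fixed points. So $\Phi=32$, giving $56$.
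\end{proof}

\subsection{Intermediate covers of Shimura curves}

\begin{thm}\label{T:shim}
There are completely decomposable Jacobians in genera $59$, $88$, $117$, $139$, $181$, $189$, $190$, $233$, $277$, $281$, $385$, $481$ and $577$.
\end{thm}

\begin{proof}
Let $\Delta_D$ be the Fuchsian group normalizing a maximal order in the quaternion algebra of discriminant $D$ over $\QQ$. For $D=6,10,15$, the norm one group has index $4$ in $\Delta_D$. The signatures, and the CM discriminants of the elliptic points, are as follows \cite{Elk}.
\[\begin{array}{c|l|l}
D=6&[0;2,4,6]&-24,-4,-3\\
D=10&[0;2,2,2,3]&-8,-20,-40,-3\\
D=15&[0;2,2,2,6]&-12,-15,-60,-3
\end{array}\]
For $p\mid D$, the \emph{local group of level $k$} is the multiplicative group of the local division algebra, modulo its centre and the $k$th group of principal units. It is $L$ for $(p,k)=(2,4)$, dihedral of order $2p+2$ for $k=1$, and $S_3\wr S_2$ for $(p,k)=(3,2)$.

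We map $\Delta_D$ to a product of finite local groups. Strong approximation determines the image $G$, and the kernel uniformizes a curve $X$. In (i)--(iii), every form contributing to $JX$ also contributes to $JY_{120}$. It is Steinberg at $3$ in (i), and discrete series at $5$ in (ii) and (iii). The exceptional class is supercuspidal at $3$ and principal series at $5$, so $JX$ is completely decomposable in these cases.

(i) Let $D=6$ and map to $L\times S_5$. Then $|G|=11520$ and $g(X)=481$. The only elements of $M\times A_5$ with fixed points are the conjugates of $m\alpha$, where $m=(1,0)$, and each has $32$. Let $m'=(1,y)$ with $y\in\FF_4\setminus\FF_2$. The groups $\gen{m\alpha}$, $\gen{m,\alpha}$ and $\gen{m,m',\alpha}$ all have $\Phi=32$. They give $233$, $117$ and $59$.

(ii) Let $D=10$, and use $L$, $\PGL_2(\FF_3)$, and level $1$ at $5$. Dividing the last group by its centre identifies $G$ with the triples in $(M\rtimes\gen{\rho,\sigma})\times S_4\times S_3$ whose three signs have product $1$. So $|G|=6912$ and $g(X)=577$. Write $y,y'$ for transpositions of $S_4,S_3$. The four generators are conjugate to $(\sigma,y,1)$, to $(m,y,y')$ for some $1\ne m\in M$, to $(\sigma,a,y')$, and to a triple of elements of order $3$. The first, third and fourth have $48$, $32$ and $9$ fixed points, and the groups they generate give $277$, $281$ and $190$. The four-group $\gen{(\sigma,y,1),(1,y,y')}$ has $\Phi=48$ and gives $139$.

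(iii) Let $D=15$, and use $\PGL_2(\ZZ/8)$ and level $1$ at $3$ and $5$. The norm one group maps onto $N=G_0\times C_2\times C_3$, so $|G|=2304$ and $g(X)=385$. The involutions at the four elliptic points are pairwise non-conjugate: they are distinguished by their norms and by whether they are scalar modulo $2$. Those of discriminants $-12$ and $-60$ have centralizers in $N$ of orders $8\cdot2\cdot3$ and $8\cdot2\cdot1$. They are reflections in the dihedral group of order $8$, so their centralizers in $G$ are exactly twice as large. They therefore have $48$ and $16$ fixed points, and give $181$ and $189$.

(iv) Let $D=6$, and use level $2$ at $3$ together with $\PGL_2(\FF_5)$. Then $G$ has index $2$ in $(S_3\wr S_2)\times S_5$ and $g(X)=181$. Let $x,y,z$ be the generators of orders $2,4,6$. The centralizer of $z^3$ has order $72$, so $\Fix(z^3)=12$ and $X/\gen{z^3}$ has genus $88$. It remains to decompose $JX$.

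Consider $W\otimes V$, where $W$ and $V$ are irreducible representations of the two factors. Both are realizable over $\QQ$. If $\dim W\le2$, the forms involved contribute to $JY_{120}$ and are Steinberg at $2$, so they are elliptic. The remaining $W$ are $W_1^\pm$ and $W_2^\pm$ in the following table.
\[\begin{array}{c|rrrrrrr}
&1&x&y&y^2&z&z^2&z^3\\\hline
W_1^\pm&4&0&0&0&\mp1&1&\pm2\\
W_2^\pm&4&\pm2&0&0&0&-2&0\\
V_4&4&0&0&0&-1&1&2\\
V_5&5&1&-1&1&1&-1&1\\
V_6&6&-2&0&-2&0&0&0
\end{array}\]
A sign twist of $V$ can be absorbed into $W$. By \eqref{eq:h}, we have $h(W\otimes V)\in\{0,2\}$ for $V=V_1,V_4,V_5,V_6$, so the corresponding factors are elliptic, with the single exception $h(W_2^-\otimes V_6)=4$. The exception corresponds to a Galois stable pair of newforms which are Steinberg at $2$. The character $\chi_{-15}$ is trivial at $2$. At $3$ it is trivial on $x$ and nontrivial on $z$, so it preserves $W_2^-$. It also preserves $V_6$, and hence the pair. These forms are elliptic by (F2) and (F3).
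\end{proof}

\subsection{Abelian covers and families}

The last examples are quotients of the curves of genus $1297$ in \cite[\S4]{ES}.

\begin{thm}\label{T:ab}
There are completely decomposable Jacobians in genera $160$, $162$, $259$, $307$, $322$, $323$, $631$ and $645$. In genera $162$, $307$, $323$, $631$ and $645$ they occur in families of positive dimension.
\end{thm}

\begin{proof}
Let $C$ have genus $2$, and let $X\to C$ be the unramified cover with group $F=H_1(C,\ZZ/6)$. The hyperelliptic involution lifts to $X$ and inverts $F$. The resulting group has only rational representations, and \eqref{eq:h} gives $h\le2$ for each irreducible one which is nontrivial on $F$. So $JX$ is isogenous to $JC$ times elliptic curves, as in \cite{ES}.

Let $\iota_j$ be a lift fixing a point above the $j$th Weierstrass point, and let $e_j\in F[2]$ be congruent to $\iota_1\iota_j$ modulo $2F$. Then $e_1=0$, the elements $e_2,\dots,e_5$ form a basis of $F[2]$, and $e_6$ is their sum. A lift $\iota_1f$ has $16$ fixed points if $f\equiv e_j$ modulo $2F$ for some $j$, and none otherwise.

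Take $C\colon y^2=(x^2-1)(x^2-\lambda_1)(x^2-\lambda_2)$, whose Jacobian splits. The groups
\[\gen{\iota_1},\qquad\gen{\iota_3,e_2},\qquad\gen{\iota_4,e_2,e_3},\qquad\gen{\iota_1,e_2,e_3}\]
have $\Phi=16,16,16,48$, and give $645,323,162,160$. The involution $x\mapsto-x$ makes $F$ a free module over $(\ZZ/6)[C_2]$. Its lifts of order $2$ are therefore all conjugate, and each has $2\cdot36$ fixed points. Let $\kappa$ be one of them, and let $f\in F$ be an involution commuting with $\kappa$. Then $\gen\kappa$ and $\gen{\kappa,f}$ have $\Phi=72$ and $144$, and give $631$ and $307$.

The curves of genera $631$ and $307$ cover the quotient of $C$ by $x\mapsto-x$. Those of genera $645$, $323$ and $162$ cover a double cover of the line branched at four of the six Weierstrass points. These elliptic curves vary with $\lambda_1,\lambda_2$, so the five families are not constant.

Now take $C\colon y^2=x^5+\lambda x^3+x$, whose Jacobian also splits. The automorphism $(x,y)\mapsto(-x,iy)$ fixes two Weierstrass points and four elements of $F$. A lift with a fixed point fixes points above only one of these two Weierstrass points, because this is true of its square. So $\Phi=4+16+4$, giving $322$.

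Finally take $C\colon y^2=x^5+1$. Its automorphism of order $5$ has three fixed points and fixes no nonzero element of $F$. A lift of order $5$ therefore has $\Phi=12$, giving $259$. The quotient of $C$ by this automorphism has genus $0$, so $JC$ does not contribute to the Jacobian of the quotient of $X$.
\end{proof}

\section{Complications}\label{S:comp}

We do not answer either question of Ekedahl and Serre, and we do not exceed Auffarth's genus $1777$. The curve $Y_{120}$ would have done so, were it not for one quaternion algebra ramified at $3$.

Dividing $Y_{120}$ by a small subgroup of $G_0\times A_4\times A_5$ cannot repair this. On the nine-dimensional representations in the proof of Proposition \ref{P:kill}, every involution has a fixed vector, and so does every element of order $3$ outside $A_4$. Thus $Y_{120}/\gen c$ has the largest genus among these quotients with completely decomposable Jacobian. The smallest genera covered neither by our theorem nor by \cite{PS} are $60$, $66$, $70$ and $74$.

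\end{document}
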